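\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AH}{{\rm AH}}
\newcommand{\SH}{{\rm SH}}
\newcommand{\T}{{\cal T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremnum}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}

\title{End invariants and the strong topology:\\ a short proof of the Anderson--Lecuire theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson and Lecuire showed that end invariants are coordinates, for the strong topology, on the space of hyperbolic structures on a $3$-manifold with incompressible boundary. We give a shorter proof. We first restate the convergence of end invariants in terms of curves of bounded length. Algebraic convergence then follows from the efficiency of pleated surfaces and the Morgan--Shalen theorem, strong convergence from Montel's theorem and an Euler characteristic count, and continuity from the area of one annulus.
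\end{abstract}

\section{Introduction and statement of results}

The Ending Lamination Theorem \cite{Min10,BCM} classifies hyperbolic $3$-manifolds with finitely generated fundamental group by their topology and their end invariants. It does not say how the invariants vary with the manifold, and under algebraic convergence they can jump \cite{Bro01}. Strong convergence asks in addition that the groups converge geometrically to their algebraic limit. Thurston \cite{ThI} pictured the deformation space with this finer topology as an egg whose shell has been cracked.

Let $M$ be a compact, oriented, hyperbolizable $3$-manifold with incompressible boundary. A discrete faithful representation $\rho:\pi_1(M)\to{\rm PSL}(2,\mathbb C)$ \emph{uniformizes} $M$ if it is induced by an orientation-preserving homeomorphism from ${\rm int}(M)$ to $N_\rho=\Hp^3/\rho(\pi_1(M))$. We write $\AH(M)$ for the set of conjugacy classes of such representations, and $\SH(M)$ for this set with the strong topology. The end invariants $\Gamma(\rho)$ consist of a conformal structure on part of $\partial M$ and a lamination on the rest. Anderson and Lecuire call such an object a \emph{gallimaufry} (see Section \ref{gall}), and prove the following \cite[Theorem 4]{AL}. All our references to \cite{AL} are to its arXiv version.

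\begin{theorem}\label{main}
Let $M$ be a compact, oriented, hyperbolizable $3$-manifold with incompressible boundary. The map $\rho\mapsto\Gamma(\rho)$ is a homeomorphism from $\SH(M)$ onto the space of doubly incompressible gallimaufries on $\partial M$.
\end{theorem}

Their results on local connectivity, self-bumping and the modular group are applications of this theorem. Our purpose is to simplify the proof of the theorem itself.

Theorem \ref{main} extends Thurston's Double Limit Theorem \cite{ThII} and work of Ohshika \cite{Oh89}; see \cite{Lec} for a survey. For surface groups, finer results on limits of end invariants were later obtained in \cite{BBCM,BBCL} from the bilipschitz model. Here the Ending Lamination Theorem serves only for injectivity, and no result of \cite{AL} is assumed. We do without several parts of the original proof: the measured foliations on doubled surfaces, the train tracks behind Otal's Continuity Theorem \cite{Otal}, the limits of convex pleated surfaces, the reconstruction of the convex core, and the reduction to geometrically finite sequences.

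\subsection{Outline of the paper}

We keep the three stages of \cite{AL}. As preparation, Section \ref{background} shows that gallimaufries converge to a lamination on a subsurface exactly when their short curves do.

Section \ref{algebraic} proves algebraic convergence. Its cut and paste lemma comes from \cite[\S 3]{AL} and \cite[\S 4]{Min00}, and \cite{Via} gives an effective version. We combine it with Thurston's argument for the Double Limit Theorem, and conclude with the characteristic submanifold as in \cite[\S 3.3]{AL}.

Section \ref{strong} proves strong convergence. A normal family argument, of a kind going back to Bers \cite{Bers}, and the Covering Theorem produce one end of the limit for each piece of the limiting gallimaufry. These ends exhaust the Euler characteristic, so there are no others.

Section \ref{necessary} proves continuity by the area method of Bonahon's Intersection Lemma \cite[Proposition 3.4]{Bon86}. The added idea is to push a curve down to a surface that is fixed on the degenerating piece and pleated elsewhere. The resulting estimate replaces \cite[Lemma 5.4]{AL}. As stated, that lemma bounds the intersection of a fixed curve with the short curves of the sequence, and this cannot hold when they tend to an ending lamination that the curve crosses.

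\section{Background material and definitions}\label{background}

Let $S$ be the union of the components of $\partial M$ that are not tori. We assume $S\neq\emptyset$, the other case being Mostow--Prasad rigidity. We pass to subsequences without changing notation. Constants called $C$ may change from line to line, but never depend on $n$.

\subsection{Kleinian groups}

Kleinian groups are torsion-free and non-elementary; general references are \cite{MT,CEG}. We write $\Lambda_\rho$, $\Omega_\rho$ and $\ell_\rho$ for the limit set, the domain of discontinuity and the translation length. We use the Margulis lemma in the following form.
\begin{enumerate}
\item[(M)] For each $r>0$ there is $\eps(r)>0$ such that, if two non-commuting elements of a Kleinian group move $x\in\Hp^3$ by at most $r$, then every non-trivial element moves $x$ by more than $\eps(r)$.
\end{enumerate}

Suppose that $\rho_n\to\rho$ algebraically. Then every point of $\Lambda_\rho$ is a limit of points of $\Lambda_{\rho_n}$, because loxodromic fixed points are dense. If the convergence is strong, there are orientation-preserving embeddings $\phi_n$ into $N_{\rho_n}$ of compact sets exhausting $N_\rho$, which respect the markings and have bilipschitz constants tending to $1$. Strong convergence passes to non-abelian subgroups, since $\rho_n(g_n)\to\rho(g)$ forces $g_n=g$ for large $n$.

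\begin{theoremnum}\label{cara}
Let $\rho_n\to\rho$ algebraically, with $N_\rho$ tame. If each compact subset of $\Omega_\rho$ lies in $\Omega_{\rho_n}$ for large $n$, then the convergence is strong {\rm(\cite{JM}, and \cite{Can96} when $\Omega_\rho=\emptyset$)}. For closed surface groups the converse holds {\rm\cite{KT,Oh92,Can96}}.
\end{theoremnum}

A strong limit $\rho$ of representations $\rho_n$ uniformizing $M$ also uniformizes $M$. Indeed, $N_\rho$ is tame \cite{Bon86}, and $\phi_n$ takes a compact core of $N_\rho$ to a compact core of $N_{\rho_n}$. These cores have incompressible boundary, so their complements are products \cite{MMS,Bon86}, and $\phi_n$ extends from the core to a homeomorphism.

\subsection{Geodesic laminations}

Fix a reference hyperbolic metric on $S$. Curves and laminations are geodesic for it unless we say otherwise, and $\|c\|$ is the length of $c$. A \emph{piece} is a component $W$ of the complement of a multicurve. If $W$ is not a pair of pants, we fix a finite union $\delta=\delta_W$ of simple closed curves in $W$ that cuts it into discs and peripheral annuli. Every maximal geodesic segment in $W$ meets $\delta$.

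A lamination $L_W$ \emph{fills} $W$ if it is minimal, is not a closed curve, and cuts $W$ into ideal polygons and crowns about $\partial W$. A maximal geodesic segment in $W$ that does not cross $L_W$ is a leaf or runs out a spike, so it accumulates on all of $L_W$. In particular, a lamination that meets $W$ either crosses $L_W$ or contains it.

Let $\nu_n$ be laminations meeting $W$, or simple geodesic arcs crossing $W$. We say that $\nu_n$ \emph{tends to} $L_W$ if every Hausdorff limit of a subsequence contains $L_W$. Since $\nu_n$ meets $\delta$, it is equivalent that no such limit crosses $L_W$. Consequently:
\begin{enumerate}
\item[(D)] If $\nu_n$ and $\nu_n'$ meet $W$ and do not cross each other, and one of them tends to $L_W$, then so does the other.
\end{enumerate}

\subsection{Gallimaufries}\label{gall}

A \emph{gallimaufry} $\Gamma=(F,m,L)$ is based on a multicurve $P\subset S$, possibly empty, whose complementary pieces are labelled \emph{moderate} or \emph{immoderate}. The union $F$ of the moderate pieces carries a complete hyperbolic metric $m$ of finite area, up to isotopy. The lamination $L$ has one component $L_W$ filling each immoderate piece $W$.

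The gallimaufry is \emph{doubly incompressible} if there are $\eta>0$ and a transverse measure $\lambda$ with support $L$ such that $i(\lambda,\partial E)\geq\eta$ for every essential annulus or M\"obius band $E\subset M$ whose boundary misses $F$. Here $F$ is shrunk so that its complement contains an annulus about each curve of $P$.

Let $m_n$ be metrics on subsurfaces containing $W$. We say that $m_n$ \emph{tends to} $L_W$ if every subsequence has a further subsequence along which
\begin{equation}\label{proj}
t_n\ell_{m_n}(\gamma)\to i(\beta,\gamma)\quad\text{for all closed curves }\gamma\subset\overline W,
\end{equation}
where $t_n\to0$ and $\beta$ is a measured lamination with support $L_W$. This forces $\ell_{m_n}(\delta)\to\infty$ and $\ell_{m_n}(\partial W)/\ell_{m_n}(\delta)\to0$. Conversely, these two conditions imply that (\ref{proj}) holds along a subsequence for some non-zero measured lamination $\beta$ in $W$ \cite{MS1,Sk}.

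The topology is given by its convergent sequences. We say that $\Gamma_n=(F_n,m_n,L_n)$, based on $P_n$, \emph{converges} to $\Gamma$ if the following hold, the last two for each immoderate piece $W$ of $\Gamma$.
\begin{enumerate}[(i)]
\item $F\subset F_n$ for large $n$, and $\ell_{m_n}(\gamma)\to\ell_m(\gamma)$ for every closed curve $\gamma$ in $F$, cusps having length $0$.
\item Along any subsequence with $W\not\subset F_n$, the lamination $L_n\cup P_n$ tends to $L_W$.
\item Along any subsequence with $W\subset F_n$, the metric $m_n$ tends to $L_W$.
\end{enumerate}

We have stated (ii) in the form in which it is used in \cite[proof of Claim 3.5]{AL}. The wording of \cite[\S 2.8]{AL} constrains only the recurrent part of the Hausdorff limits, and must be read in this way if limits are to be unique. For example, a pinched curve may tend to $L_W$ while crossing a second immoderate piece $W'$ in a fixed family of arcs, and its recurrent limit then says nothing about $L_{W'}$. For sequences of metrics on all of $S$, both versions of (ii) are vacuous.

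\subsection{Short curves}

\begin{lemma}\label{short}
Let $L_W$ fill $W$, let $m_n$ be metrics on subsurfaces containing $W$, and let $c_n$ be simple closed curves that meet $W$ and have $m_n$-length at most $b$. Then $m_n$ tends to $L_W$ if and only if $c_n$ does.
\end{lemma}

\begin{proof}
Write $\ell_n=\ell_{m_n}$. Suppose that (\ref{proj}) holds for some $\beta$ in $W$, and let $l$ be a lift of a leaf of a Hausdorff limit of $c_n$. We claim that $l$ crosses only finitely many leaves of $\beta$ in each lift of $W$.

Otherwise two of these leaves are separated by a compact set of leaves of measure $d>0$, none asymptotic to either of them. Approximate the two leaves by axes of elements $g,h\in\pi_1(W)$ that still cross $l$ and are separated by this set. Let $d_n$ be the $m_n$-distance between the axes. Computing in the tree dual to $\beta$ and in the hyperbolic plane,
\[
i(\beta,gh)\geq i(\beta,g)+i(\beta,h)+2d,\qquad \ell_n(gh)\leq\ell_n(g)+\ell_n(h)+2d_n .
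\]
Hence $d_n\to\infty$. However, a lift of $c_n$ close to $l$ crosses both axes. In the reference metric it does so at angles bounded below and at points a bounded distance apart. So there is $k$, independent of $n$, such that $k$ periods of this lift carry the axis of $g$ beyond that of $h$. This is a statement about endpoints, so it holds for $m_n$ too, and gives $d_n\leq kb$. The claim follows.

If $m_n$ tends to $L_W$, the claim shows that no limit of $c_n$ crosses $L_W$, which has no isolated leaves. So $c_n$ tends to $L_W$.

Conversely, let $c_n$ tend to $L_W$. Then $i(c_n,\delta)\to\infty$, so $\ell_n(\delta)\to\infty$ by the collar lemma. Transfer the Liouville measure of $m_n$ to the geodesics of the reference metric through their endpoints. By Crofton's formula, $\ell_n(\gamma)$ is the total measure of the crossings with $\gamma$. Cut these geodesics along $\partial W$. The segments in $W$ with an endpoint on $\partial W$ have measure at least $\ell_n(\partial W)/2$, and those that meet $c_n$ have measure at most $b$. A limit of segments missing $c_n$, based at points of $\delta$, does not cross $L_W$ and so accumulates on it. Therefore the segments missing $c_n$ cross $\delta$ at least $k_n$ times, where $k_n\to\infty$, and
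\[
\ell_n(\delta)\geq k_n\bigl(\ell_n(\partial W)/2-b\bigr).
\]
Thus $\ell_n(\partial W)/\ell_n(\delta)\to0$, and every subsequence has a further one satisfying (\ref{proj}). If $\beta$ crossed $L_W$, each leaf of $L_W$ would cross it infinitely often, contrary to the claim. So $\beta$ has support $L_W$.
\end{proof}

By Bers' theorem there is $B_0\geq1$, depending only on $S$, such that $(F,m)$ always has a pants decomposition by curves of length at most $B_0$. The union of any such decomposition with $L\cup P$ is a \emph{short lamination} of $\Gamma$.

\begin{proposition}\label{criterion}
Let $\mu_n$ be a short lamination of $\Gamma_n$. Then $\Gamma_n\to\Gamma$ if and only if {\rm(i)} holds and $\mu_n$ tends to $L_W$ for each immoderate piece $W$ of $\Gamma$. Limits are unique, and every gallimaufry is a limit of metrics on $S$.
\end{proposition}

\begin{proof}
If $W\not\subset F_n$, then $L_n\cup P_n$ meets $W$. If $W\subset F_n$, then a pants curve of $\mu_n$ meets $W$. The first assertion therefore follows from (D) and Lemma \ref{short}.

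By (i) and the collar lemma, $\mu_n$ eventually does not cross $\partial F$, and meets $F$ in one of finitely many multicurves. So the components of $L$ are the minimal sublaminations, other than closed curves, of any limit of $\mu_n$. They determine the immoderate pieces. The remaining curves of $P$ are the curves outside these pieces whose length tends to $0$, and $m$ is determined by (i).

Finally, given $\Gamma$, extend one of its short laminations, with $L$ removed, to pants decompositions of $S$ that tend to every $L_W$. In Fenchel--Nielsen coordinates, give length $1/n$ to the curves of $P$, give length $1$ to the curves inside each $W$, and use the coordinates of $m$ on $F$. These metrics converge to $\Gamma$ by the first assertion.
\end{proof}

\subsection{End invariants}\label{ends}

We recall the theory of Thurston and Bonahon \cite{Th,Bon86}. Let $\rho$ be a discrete faithful representation of $\pi_1(M)$. With its cusps removed, $N_\rho$ has finitely many ends, each of the form $R\times[0,\infty)$ with $\chi(R)<0$. The sum of the numbers $\chi(R)$ is $2\chi(M)=\chi(S)$. The geometrically finite ends correspond to the components of $\Omega_\rho/\rho(\pi_1(M))$. Any other end is \emph{degenerate} and lies in the convex core. It is exited by geodesics of uniformly bounded length, which represent simple closed curves converging projectively to a measured lamination on $R$. The support of this limit fills $R$, and is the ending lamination.

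If $\rho$ uniformizes $M$, these data form a doubly incompressible gallimaufry $\Gamma(\rho)$ \cite{Bon86,Can93}. For each component $S_0$ of $S$, the corresponding cover of $N_\rho$ is homeomorphic to $S_0\times\R$, and the ends facing $S_0$ lift to its top ends.

The nearest point retraction from the conformal boundary to the convex core is Lipschitz with a universal constant \cite{EM}. In particular $\ell_\rho\leq C\ell_m$ on $F$. Let $K$ be a compact set in the interior of the convex core of the cover $S_0\times\R$. Say that a curve \emph{escapes} $K$ if it has a representative of length less than $B$ that can be homotoped to the top in the complement of $K$. We fix $B$, depending only on $S$, so large that the closed leaves of a short lamination in $S_0$ escape every such $K$, and so do all but finitely many of the curves exiting a top degenerate end. For the pants curves use the boundary of the convex core, and for the curves of $P$ use horocycles.

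Now take a sequence $\rho_n\in\AH(M)$ with short laminations $\mu_n$, such compact sets $K_n$, and a piece $W\subset S_0$ filled by $L_W$. Pick a component of $\mu_n$ that meets $W$. It lies in the $1/n$-neighbourhood of a simple closed curve $c_n$ that meets $W$ and escapes $K_n$. We call the $c_n$ \emph{end curves} for $W$. Every limit of the chosen components lies in a limit of the $c_n$, so (D) gives:
\begin{enumerate}
\item[(E)] The end curves $c_n$ tend to $L_W$ if and only if $\mu_n$ does.
\end{enumerate}

\section{Algebraic convergence}\label{algebraic}

In this Section and the next, $\rho_n\in\AH(M)$, and $\Gamma(\rho_n)=(F_n,m_n,L_n)$ converges to a doubly incompressible gallimaufry $\Gamma=(F,m,L)$ based on $P$.

\begin{proposition}\label{algcon}
A subsequence of $\rho_n$ converges algebraically.
\end{proposition}

\subsection{Cut and paste}\label{cut}

Let $\tau$ be a maximal lamination with finitely many leaves on a component $S_0$ of $S$. As a curve $c$ runs through the triangles of $\tau$, it cuts off a vertex of each, on its left or on its right. The \emph{alternation number} $a(\tau,c)$ counts the changes of side, each crossing of a closed leaf contributing at most $1$. It extends continuously to measured laminations \cite{ThII}, so $a(\tau,c)\leq C\|c\|$ for fixed $\tau$.

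\begin{theoremnum}[Efficiency of pleated surfaces; \cite{ThII}, {\cite[Theorem 3.5]{Min00}}]\label{eff}
For each small $\eps>0$ there is $C=C(S_0,\eps)$ with the following property. Let $\rho$ be a discrete faithful representation of $\pi_1(S_0)$. Let $\sigma$ be the metric of the pleated surface realizing $\tau$, with nodes at the parabolic closed leaves. Let $R$ be the complement of the $\eps$-thin collars of the closed leaves and nodes. Then every simple closed $\sigma$-geodesic $c$ satisfies
\[
\ell_\sigma(c\cap R)\leq\ell_\rho(c)+C\,a(\tau,c).
\]
\end{theoremnum}

Suppose that a simple closed curve $c$ crosses $\partial W$. Spin its arcs about $\partial W$, and complete the result to a maximal lamination $\tau$ whose closed leaves are the curves of $\partial W$. We call $\tau$ the \emph{spun lamination} of $c$. Between consecutive crossings of $\partial W$, a lift of $c$ meets only leaves that share an endpoint with the corresponding spun arc. These form two fans, so $a(\tau,c)\leq C\,i(c,\partial W)$.

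\begin{lemma}\label{paste}
In each immoderate piece $W$ of $\Gamma$ there are simple closed curves $e_n$ that tend to $L_W$ and satisfy $\ell_{\rho_n}(e_n)\leq C(1+\ell_{\rho_n}(\partial W))$.
\end{lemma}

\begin{proof}
The end curves $c_n$ have length less than $B$, and tend to $L_W$ by Proposition \ref{criterion} and (E). If $c_n\subset W$, put $e_n=c_n$. Otherwise apply Theorem \ref{eff} to the spun lamination of $c_n$. There are at least $i(c_n,\partial W)/2$ arcs of $c_n$ in $W$, so one of them, $a_n$, has $\ell_\sigma(a_n\cap R)\leq C$. Note that $a_n\cap R$ is connected, since a simple geodesic entering a thin collar reaches its core.

Take a regular neighbourhood of the union of $a_n$ and the boundary curves it meets. As $W$ is not a pair of pants, this neighbourhood has a boundary curve $e_n$ that is not peripheral in $W$. It is homotopic to a path made of at most two copies of $a_n\cap R$ and at most two paths around $\partial(W\cap R)$, which gives the length bound. Applying (D) to $c_n$ and $a_n$, and then to $a_n$ and $e_n$, shows that $e_n$ tends to $L_W$.
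\end{proof}

It follows that $\|e_n\|\to\infty$. We may assume that $e_n/\|e_n\|$ converges to a measured lamination $\lambda_W$, which has support $L_W$.

\subsection{Double incompressibility}

Let $\Sigma$ be the characteristic submanifold of $(M,S)$ \cite{JS,Joh}. Its components with non-abelian fundamental group are $I$-bundles. Exchanging the ends of the fibres defines an involution $\iota$ of their horizontal boundary, and each curve there is homotopic in $M$ to its image under $\iota$.

\begin{lemma}\label{bundle}
If an immoderate piece $W$ lies in the horizontal boundary of one of these $I$-bundles, then $\iota(L_W)$ is not a component of $L$.
\end{lemma}

\begin{proof}
Otherwise $L_W\cup\iota(L_W)$ is a sublamination of $L$, and is the preimage of a minimal lamination of the base. Take a short arc transverse to the latter, follow a leaf from the arc to its first return, and close up along the arc. This gives an essential simple closed curve. The fibres over it form an essential annulus or M\"obius band $E$ whose boundary misses $F$. Since $L$ has no closed leaf, $i(\lambda,\partial E)$ tends to $0$ with the length of the arc, for every transverse measure $\lambda$ on $L$. This contradicts double incompressibility.
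\end{proof}

\begin{theoremnum}[Morgan--Shalen \cite{MS3}]\label{ms}
Let $\pi_1(M)$ act on an $\R$-tree with virtually abelian arc stabilizers. Let $Q\subset S$ be a compact incompressible subsurface, and suppose that the fundamental group of each component of $\partial M-Q$ fixes a point. Then so does the fundamental group of each component of the complement of the characteristic submanifold of $(M,Q)$. In particular, if $(M,Q)$ has no essential annulus, then $\pi_1(M)$ fixes a point.
\end{theoremnum}

\begin{proof}[Proof of Proposition \ref{algcon}]
Suppose that no subsequence converges. By \cite{MS1}, we may assume that $t_n\ell_{\rho_n}\to\ell_\T$, where $t_n\to0$ and $\ell_\T$ is the translation length of an action on an $\R$-tree $\T$. This action has virtually abelian arc stabilizers and no global fixed point. The boundary tori are parabolic, so their groups fix points.

\begin{claim}
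There is a measured lamination $\beta$, possibly zero and supported in $L\cup P$, such that $\ell_\T(\gamma)\leq i(\beta,\gamma)$ for all closed curves $\gamma$ in $S$, with equality when $\gamma$ is simple.
\end{claim}

We construct $\beta$ on each component $S_0$ of $S$. Suppose first that $\ell_\T$ vanishes on its simple closed curves. Generate $\pi_1(S_0)$ by simple loops $g_i$ that meet only at the base point. For each pair, one of $g_ig_j^{\pm1}$ is simple, so $\pi_1(S_0)$ fixes a point by Serre's lemma. In this case put $\beta=0$.

Otherwise fix $\tau$ with a single closed leaf, on which $\ell_\T>0$. Let $\sigma_n$ be the metric of the pleated surface realizing $\tau$ for $\rho_n$. For large $n$ the closed leaf is long, so Theorem \ref{eff} gives
\[
\ell_{\rho_n}(c)\leq\ell_{\sigma_n}(c)\leq\ell_{\rho_n}(c)+C\|c\|
\]
for all simple closed curves $c$. The first inequality holds for all closed curves. Thus $t_n\ell_{\sigma_n}\to\ell_\T$ on simple curves. By \cite{Bon88}, $t_n\sigma_n$ converges as a geodesic current to a measured lamination $\beta$, which satisfies the stated inequality. For an immoderate piece $W\subset S_0$, Lemma \ref{paste} shows that $t_n\ell_{\rho_n}(e_n)$ is bounded, so
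\[
i(\beta,\lambda_W)=\lim\frac{t_n\ell_{\sigma_n}(e_n)}{\|e_n\|}\leq\lim\Bigl(\frac{t_n\ell_{\rho_n}(e_n)}{\|e_n\|}+Ct_n\Bigr)=0 .
\]
Moreover, each curve in $\overline F$ has bounded $\rho_n$-length by (i). So $\beta$ crosses neither $L$ nor any simple closed curve in $\overline F$, which proves the Claim.

Suppose that $\beta$ contains some $L_W$. By Theorem \ref{ms} with $Q=S$, the curves of $S$ that lie outside $\Sigma$ or bound $\Sigma\cap S$ have $\ell_\T=0$, and so do not cross $\beta$. Hence $W$ lies in $\Sigma\cap S$, necessarily in the horizontal boundary of an $I$-bundle. The function $\ell_\T$ is $\iota$-invariant, so the part of $\beta$ in the interior of this horizontal boundary is too. Then $\iota(L_W)$ is a component of $\beta$, hence of $L$, contradicting Lemma \ref{bundle}.

So $\beta$ is supported in $P$. Let $Q$ be an annular neighbourhood of $P$. By the Claim and Serre's lemma, the group of each component of $\partial M-Q$ fixes a point. By double incompressibility, $(M,Q)$ has no essential annulus. Theorem \ref{ms} now gives a global fixed point, a contradiction.
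\end{proof}

\section{Strong convergence}\label{strong}

\begin{proposition}\label{strocon}
If $\rho_n$ converges algebraically to $\rho$, then it converges strongly.
\end{proposition}

Write $G=\rho(\pi_1(M))$. We do not know yet that $\rho$ uniformizes $M$.

\subsection{The ends of the limit}

\begin{lemma}\label{finite}
The surface $F$ is conformally a union of components of $\Omega_\rho/G$. Each compact subset of the preimage of these components lies in $\Omega_{\rho_n}$ for large $n$.
\end{lemma}

\begin{proof}
Let $V$ be a moderate piece and $J=\pi_1(V)$. For large $n$, the piece of $F_n$ containing $V$ is covered by a simply connected component of $\Omega_{\rho_n}$ that is invariant under $\rho_n(J)$. Let $u_n$ be a Riemann map from the disc $\D$ onto this component. By (i), we can normalize $u_n$ so that the Fuchsian representations $r_n=u_n^{-1}\rho_nu_n$ of $J$ converge to the uniformization $r$ of $(V,m)$.

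The maps $u_n$ omit three points of $\Lambda_{\rho_n}$ with distinct limits. By Montel's theorem we may assume that $u_n\to u$, and then $u\circ r(g)=\rho(g)\circ u$ for $g\in J$. Since $\rho(J)$ has no fixed point, $u$ is not constant. By Hurwitz's theorem, $u$ is univalent and each compact subset of $u(\D)$ lies in $u_n(\D)\subset\Omega_{\rho_n}$ for large $n$. In particular $u(\D)\subset\Omega_\rho$. Doing this for every $V$ gives a holomorphic map $F\to\Omega_\rho/G$.

This map is injective. Indeed, suppose that $\rho(g)u(z)=u'(z')$, where $u'$ belongs to a piece $V'$. Then $\rho_n(g)u_n(z)=u_n'(z_n')$ with $z_n'\to z'$, so $z$ and $z_n'$ represent the same point of $F_n$. As $r(J)$ is a lattice, $z$ lies inside the convex hull of the limit set of $r_n(J)$ for large $n$, and likewise for $z_n'$. The quotients of these open hulls are the subsurfaces $V$ and $V'$ of $(F_n,m_n)$ with geodesic boundary, which are embedded and are disjoint or equal. Hence $V=V'$, $g\in J$ and $z'=r(g)z$.

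An injective holomorphic map between connected surfaces of finite type extends to an isomorphism of their compactifications. No puncture of $F$ is filled in, since the loop around it is non-trivial in $\pi_1(M)$. So each $V$ maps onto a component, whose preimage in $\Omega_\rho$ is the union of the translates of $u(\D)$.

A subsequence with these properties can be found inside any subsequence, and this is all we shall need.
\end{proof}

\begin{lemma}\label{infinite}
The immoderate pieces $W$ correspond to distinct degenerate ends of $N_\rho$, and the end corresponding to $W$ has Euler characteristic $\chi(W)$.
\end{lemma}

\begin{proof}
Let $W\subset S_0$. By Lemma \ref{paste}, $\ell_{\rho_n}(e_n)/\|e_n\|\to0$. By the continuity of length \cite{Bro00}, $L_W$ is not realizable in the cover of $N_\rho$ associated to $S_0$. It is therefore the ending lamination of an end of this cover with group $\pi_1(W)$ \cite{Th,Bon86}. Since $N_\rho$ has infinite volume, the Covering Theorem \cite{Can96} says that this end finitely covers a degenerate end of $N_\rho$.

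We can thus assign equivariantly, to each lift $\widetilde W\subset\partial\widetilde M$ of an immoderate piece, a lift $\widetilde E\subset\Hp^3$ of a degenerate end. The stabilizer of $\widetilde W$ has finite index in that of $\widetilde E$, and $L_W$ is the lift of the ending lamination. It suffices to show that this assignment is injective, for then the stabilizers are equal and distinct pieces give distinct ends.

Suppose that $\widetilde W\neq\widetilde W'$ are assigned the same $\widetilde E$. Their stabilizers share a subgroup $J$ of finite index. They lie in different components of $\partial\widetilde M$, since two pieces of one component share at most a cyclic group. So $J$ defines an essential map into $(M,S)$ of the product of a finite cover of $\overline W$ with $I$. By the enclosing property \cite{JS,Joh}, this map is homotopic into an $I$-bundle of $\Sigma$. Thus $W$ and $W'$ lie in its horizontal boundary, and $\iota$ lifts to a $J$-equivariant map taking $\widetilde W$ to $\widetilde W'$. As $L_W$ and $L_{W'}$ are lifts of the same ending lamination, $\iota(L_W)=L_{W'}$. This contradicts Lemma \ref{bundle}.
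\end{proof}

\subsection{Counting ends}

\begin{proof}[Proof of Proposition \ref{strocon}]
It is enough to find a strongly convergent subsequence of any subsequence. Lemmas \ref{finite} and \ref{infinite} give distinct ends of $N_\rho$ whose Euler characteristics add up to $\chi(F)+\sum_W\chi(W)=\chi(S)$. This is the sum over all the ends, and every term is negative, so there is no other end. Hence $\Omega_\rho/G=F$, and each compact subset of $\Omega_\rho$ lies in $\Omega_{\rho_n}$ for large $n$. Theorem \ref{cara} applies.
\end{proof}

\section{Necessary conditions}\label{necessary}

\begin{proposition}\label{concon}
If $\rho_n\to\rho$ in $\SH(M)$, then $\Gamma(\rho_n)\to\Gamma(\rho)$.
\end{proposition}

We check the conditions of Proposition \ref{criterion}. They concern one component of $S$ at a time, so we restrict the representations to its fundamental group. Until the end of Section \ref{estimate}, $S$ is connected, $N_n=N_{\rho_n}$ and $N=N_\rho$ are homeomorphic to $S\times\R$, and the invariants are those of the top ends.

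\subsection{The moderate surface}

Let $V$ be a moderate piece of $\Gamma(\rho)$, covered by a component $\Delta$ of $\Omega_\rho$ with stabilizer $\rho(J)$. By Theorem \ref{cara}, there are components $\Delta_n$ of $\Omega_{\rho_n}$ that eventually contain each compact subset of $\Delta$. They are invariant under $\rho_n(J)$ for large $n$, as one sees on generators. Since $\partial\Delta\subset\Lambda_\rho$, they converge to $\Delta$ in the sense of Carath\'eodory. Their normalized Riemann maps therefore converge, and so do the resulting Fuchsian representations of $J$.

Thus $\Delta_n$ covers a piece of the conformal boundary that contains $V$, and the lengths of the curves of $V$ converge. Top and bottom pieces induce opposite orientations on $S$, and convergence of the Fuchsian representations preserves this orientation. So the piece is on top, which proves (i).

\subsection{An intersection estimate}\label{estimate}

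Let $W$ be an immoderate piece of $\Gamma(\rho)$. Choose simple closed curves $e_j\subset W$ whose geodesics $e_j^*\subset N$ have length less than $B$ and exit the end facing $W$. We may assume that $e_j/\|e_j\|$ converges to a measured lamination $\lambda$ with support $L_W$. Let $K_n\subset N_n$ be the set of points within distance $n$ of the base point and at depth at least $1$ in the convex core. Let $c_n$ be end curves for $W$ that escape $K_n$.

\begin{lemma}\label{ineq}
There is a constant $C$, independent of $j$, such that for each large $j$ we have $i(e_j,c_n)\leq C\,i(\delta,c_n)$ for all large $n$.
\end{lemma}

The proof uses a topological observation. Let $e$ be a simple closed curve with geodesic $e^*\subset N_n$. Let $H:S\times I\to N_n$ be a homotopy between two maps that induce the marking and miss $e^*$. Then $H$ has a well-defined degree $d$ over $e^*$, which is additive under concatenation.

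\begin{lemma}\label{link}
Let $c$ be a closed curve in $S$, not necessarily geodesic, and let $\tilde c$ and $\tilde e$ be lifts with linked endpoints. Then the strip $\widetilde H(\tilde c\times I)$ has algebraic intersection number $\pm d$ with the corresponding lift $\tilde e^*$.
\end{lemma}

\begin{proof}
Divide by the stabilizer of $\tilde e$. We get a proper homotopy equivalence from the product of an open annulus with $I$ to an open solid torus, of degree $d$ over the core geodesic. After a perturbation, the preimage of that geodesic is a closed $1$-manifold, homologous to $d$ times the core of the annulus. The line $\tilde c$ joins the two ends of the annulus, so $\tilde c\times I$ meets this $1$-manifold $\pm d$ times algebraically.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ineq}]
Fix a small $\eps<\eps(B+4)$. Let $T\subset N_n$ be the union of the loops of length at most $\eps$ that are homotopic to curves of $\partial W$. Its preimage in $\Hp^3$ is a union of convex sets, one for each conjugate of such a curve.

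Choose $D$ with the following property, for hyperbolic surfaces of area at most that of $S$ whose boundary consists of cusps and geodesics shorter than $\eps$. At each point outside the $\eps$-thin collars of the boundary, the loops of length at most $D$ generate a non-peripheral subgroup. Such a $D$ exists because thick components have bounded diameter.

Let $W_0\subset W$ be a compact deformation retract containing $\delta$. The curves of $\partial W$ are parabolic in $N$, so we can fix a smooth map $f:S\to N$ that induces the marking and takes $\partial W_0$ to loops shorter than $\eps/2$.

By (M), the $(B+D+4)$-neighbourhoods of the $e_j^*$ miss small enough cusp neighbourhoods. So for large $j$ this neighbourhood lies in the convex core and in the end facing $W$, above a level surface that is itself above $f(S)$. Fix such a $j$ and put $e=e_j$. For large $n$, put $c=c_n$ and $f_n=\phi_n\circ f$, and let $e^*$ now be the geodesic in $N_n$. Transporting by $\phi_n$, we find that the $(B+D+2)$-neighbourhood $U$ of $e^*$ has these properties:
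\begin{enumerate}[-]
\item it lies above a level surface that is above $f_n(S)$;
\item its loops generate a subgroup conjugate into $\pi_1(W)$;
\item it lies in $K_n$, because points of $\Lambda_\rho$ are limits of points of $\Lambda_{\rho_n}$.
\end{enumerate}
By (M), the set $T$ is at distance more than $2$ from $e^*$.

\medskip\noindent\emph{A surface below $e^*$.}
If $c\subset W$, put $Y=f_n$. Otherwise let $g$ be the pleated surface realizing the spun lamination of $c$. Let $W'$ be the part of this surface that lies outside $W$ and outside the $\eps$-thin collars of $\partial W$. Define $Y:S\to N_n$ to be $f_n$ on $W_0$ and $g$ on $W'$. On the annuli between them, interpolate along geodesics in the universal cover. By convexity these annuli map into $T$.

The image of $Y$ is at distance more than $2$ from $e^*$. This needs checking only on $W'$. If a point of $W'$ mapped within distance $2$ of $e^*$, its loops of length at most $D$ would map into $U$. They would generate a non-peripheral subgroup of the group of a component of $W'$ that is also conjugate into $\pi_1(W)$, which is impossible.

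The straight line homotopy from $f_n$ to $Y$ is stationary on $W_0$. Lemma \ref{link}, applied to a curve in $W_0$ that crosses $e$, shows that it has degree $0$ over $e^*$. A homotopy from $f_n$ to a very high level surface has degree $\pm1$. Hence so does a homotopy $H$ from $Y$ to that level surface.

\medskip\noindent\emph{An annulus of small area.}
Each arc of $c$ in $W$ crosses $\delta$, which cuts $W$ into discs and peripheral annuli. So $c$ is homotopic to a curve $c'$ that crosses the annuli at most $2\,i(\delta,c)$ times, has length at most $C\,i(\delta,c)$ in $W_0$, and follows a leaf of the spun lamination on each passage through $W'$. All twisting about $\partial W$ is put into the annuli.

The passages of $c'$ through $W'$ map to geodesic segments. Replace the image of each passage through an annulus by a geodesic chord, which stays in $T$. Replace the image of the part in $W_0$ by geodesic segments of length at most $1$. This turns $Y(c')$ into a closed polygon $p$ with at most $C\,i(\delta,c)$ sides, by a homotopy that stays at distance more than $1$ from $e^*$. The constant depends on $f$ and $\delta$, but not on $j$ or $n$.

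At the other end, $c$ has a representative of length less than $B$ that can be homotoped to the high level outside $U$. Straighten it to a geodesic loop $q$, keeping one point fixed. Cone the vertices of $p$ to the vertex of $q$. We obtain an annulus $A$ from $p$ to $q$ made of geodesic triangles, which we make non-degenerate by a small perturbation. It has no interior vertex, so its interior is hyperbolic. Its boundary is at distance more than $1$ from $e^*$, and
\[
{\rm area}(A)\leq\pi\bigl(C\,i(\delta,c)+1\bigr).
\]

\medskip\noindent\emph{Counting intersections.}
Lift $A$ to a strip $\widetilde A$ invariant under the covering translation along a lift $\tilde c$. This strip is equivariantly homotopic to $\widetilde H(\tilde c'\times I)$, by a homotopy whose boundary misses the lifts of $e^*$. Let $\tilde e$ be a lift of $e$ that crosses $\tilde c$. The two elements have no common fixed point in $\partial\Hp^3$, so the homotopy meets $\tilde e^*$ in a compact set and preserves the intersection number. By Lemma \ref{link}, $\widetilde A$ meets $\tilde e^*$.

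Choose one intersection point for each such $\tilde e$, equivariantly; there are $i(e,c)$ orbits. As $\widetilde A$ is simply connected, the unit disc in $\widetilde A$ about each chosen point is embedded. It has area more than $\pi$, and maps into the $1$-neighbourhood of its $\tilde e^*$.

A point of $\Hp^3$ lies within distance $1$ of at most $k$ lifts of $e^*$, where $k$ depends only on $B$. Indeed, these lifts give pairwise non-commuting elements moving the point by at most $B+2$. If there are two of them, (M) bounds the injectivity radius below, and a volume count bounds their number. Therefore $\pi\,i(e,c)\leq k\,{\rm area}(A)$. Since $i(\delta,c)\geq1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{concon}]
We have proved (i). By Proposition \ref{criterion} and (E), it remains to show that $c_n$ tends to $L_W$. Suppose instead that a subsequence converges to a lamination that crosses $L_W$. This lamination does not contain $L_W$, so each of its leaves that meets $\delta$ crosses $L_W$, and does so in positive $\lambda$-measure.

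By compactness, and because $e_j/\|e_j\|\to\lambda$, there are $r,\eta>0$ with the following property for all large $j$ and $n$. Each point of $c_n\cap\delta$ is the midpoint of a segment of $c_n$ of length $r$ that crosses $e_j$ at least $\eta\|e_j\|$ times. A segment of length $r$ crosses $\delta$ boundedly often, so these segments overlap with bounded multiplicity. Hence
\[
i(e_j,c_n)\geq\eta'\,\|e_j\|\,i(\delta,c_n)
\]
for a fixed $\eta'>0$. Since $\|e_j\|\to\infty$, this contradicts Lemma \ref{ineq}.
\end{proof}

\subsection{Proof of the main theorem}

\setcounter{theorem}{0}
\begin{theorem}
Let $M$ be a compact, oriented, hyperbolizable $3$-manifold with incompressible boundary. The map $\rho\mapsto\Gamma(\rho)$ is a homeomorphism from $\SH(M)$ onto the space of doubly incompressible gallimaufries on $\partial M$.
\end{theorem}

\begin{proof}
The map is injective by the Ending Lamination Theorem \cite{Min10,BCM}, and takes convergent sequences to convergent sequences by Proposition \ref{concon}.

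Suppose that $\rho_n\in\AH(M)$ and that $\Gamma(\rho_n)$ converges to a doubly incompressible gallimaufry $\Gamma$. By Propositions \ref{algcon} and \ref{strocon}, every subsequence has a further subsequence converging strongly to some $\rho$, which uniformizes $M$. Proposition \ref{concon} and the uniqueness of limits give $\Gamma(\rho)=\Gamma$. By injectivity, $\rho$ does not depend on the subsequence, so $\rho_n\to\rho$ in $\SH(M)$.

Every doubly incompressible $\Gamma$ arises in this way: it is a limit of metrics on $S$ by Proposition \ref{criterion}, and each metric on $S$ is the end invariant of a representation in $\AH(M)$ by the Ahlfors--Bers theory \cite{MT}. So the map is a bijection that preserves convergence in both directions. Both topologies are determined by their convergent sequences, and the theorem follows.
\end{proof}

\end{document}
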